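\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\B}{\mathbf{B}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Concentric balls and the first Steklov-Dirichlet eigenvalue]
{A short proof that concentric balls maximize the first mixed
Steklov-Dirichlet eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Seo's theorem on the first mixed Steklov-Dirichlet
eigenvalue of the region between two geodesic balls in a two-point homogeneous
space. It rests on the maximum principle, the Cauchy-Schwarz inequality and the
triangle inequality, and it treats compact and noncompact spaces together.
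\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a bounded smooth domain in a Riemannian manifold $M$ of dimension
$m\ge2$, and suppose that $\partial D$ consists of two disjoint closed
hypersurfaces $\Gamma_1$ and $\Gamma_2$. Write $\eta$ for the outward unit
normal. The mixed Steklov-Dirichlet eigenvalues of $D$ are the numbers $\sigma$
for which
\begin{equation}\label{problem}
\left\{
\begin{array}{rcll}
\Delta v&=&0&\text{in } D,\\
v&=&0&\text{on } \Gamma_1,\\
\frac{\partial v}{\partial\eta}&=&\sigma v&\text{on } \Gamma_2
\end{array}
\right.
\end{equation}
has a nonzero solution. We are interested in the smallest one, $\sigma_1(D)$,
when $D$ is a ball with a spherical hole, $\Gamma_1$ being the inner sphere and
$\Gamma_2$ the outer one.

Hersch and Payne \cite{HP} studied the maximization of $\sigma_1$ for doubly
connected plane domains in 1968. For two spheres of given radii in
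$\mathbb{R}^m$, $m\ge3$, Verma and Santhanam \cite{VS} showed that the
concentric position is optimal, by expanding boundary integrals in
hypergeometric series. Ftouhi \cite{F} found a simpler Euclidean proof, by
computations in spherical coordinates, which includes $m=2$. Later work in
Euclidean space concerns convex outer domains \cite{GPPS} and the variation of
$\sigma_1$ as the hole moves \cite{HLS,GP}.

Seo \cite{S} established the result in all two-point homogeneous spaces, for an
outer radius less than half the injectivity radius $\inj(M)$. To our knowledge,
his is the only earlier proof in this generality. It uses separation of
variables, congruence theorems for triangles in rank one symmetric spaces, a
solid angle formula and, in the compact case, triangle comparison with an
auxiliary sphere. The purpose of this paper is to prove his theorem without any
of these. The limiting radius $\inj(M)/2$ is covered at no extra cost.

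\begin{theorem}\label{main}
Let $M$ be a two-point homogeneous space and let $0<R_1<R_2\le\inj(M)/2$. Let
$\B_1$ and $\B_2'$ be open geodesic balls of radii $R_1$ and $R_2$ with
$\cl(\B_1)\subset\B_2'$, and let $\B_2$ be the ball of radius $R_2$ concentric
with $\B_1$. Then
\[
\sigma_1(\B_2'\setminus\cl(\B_1))\le\sigma_1(\B_2\setminus\cl(\B_1)),
\]
with equality if and only if $\B_1$ and $\B_2'$ are concentric.
\end{theorem}

Section \ref{background} recalls the Rayleigh quotient and the volume density
of $M$. Section \ref{mainproof} contains the proof. As in \cite{VS,F,S}, the
test function is the first eigenfunction $u$ of the concentric domain, and the
two parts of its Rayleigh quotient are estimated separately.

For the denominator, Newton's shell theorem says that the mean of $u$ over the
outer sphere does not depend on the position of that sphere. So the mean of
$u^2$ is least when $u$ is constant there. The shell theorem is known in
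constant curvature (see \cite{IT} and its references), and Seo obtains it for
two-point homogeneous spaces as a by-product of his trigonometric lemmas. We
prove it first, by the classical symmetry argument of potential theory. The
Euclidean identity for the mean, with $m\ge3$, also occurs among the integrals
evaluated in \cite{VS}.

For the numerator, we follow \cite{S} in pairing the radii $R_2+s$ and $R_2-s$.
There the pairing is the antipodal map of a comparison sphere. The new
observation is that it can be carried out in $M$ itself, along geodesics through
the center of the hole. Paired points are then at distance $2R_2$, so they
cannot both lie in $\B_2'$.

\section{Background}\label{background}

\subsection{The Rayleigh quotient}
Problem \eqref{problem} has discrete spectrum (see \cite{A}), and
\begin{equation}\label{rayleigh}
\sigma_1(D)=\inf_v\frac{\int_D|\nabla v|^2\,dV}{\int_{\Gamma_2}v^2\,dS},
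\end{equation}
where $v$ ranges over the smooth functions on $\cl(D)$ that vanish on
$\Gamma_1$ and are not identically zero on $\Gamma_2$.

\subsection{Two-point homogeneous spaces and their densities}
A connected Riemannian manifold is \emph{two-point homogeneous} if its isometry
group acts transitively on the ordered pairs of points at any given distance.
In particular, the isometries fixing a point act transitively on each geodesic
sphere about that point.

We use the classical list of these spaces and of their volume densities (see
\cite{W,H}). Up to a constant scaling of the metric, which does not affect
Theorem \ref{main}, $M$ appears in the following table. Here $\mathbb{K}$ is
$\mathbb{R}$, $\mathbb{C}$, $\mathbb{H}$ or $\mathbb{O}$,
$k=\dim_{\mathbb{R}}\mathbb{K}$, and $m=kn$ with $n\ge2$ ($n=2$ if
$\mathbb{K}=\mathbb{O}$).
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|}
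\hline
M&\inj(M)&\omega(r)\\ \hline
\mathbb{R}^m&\infty&r^{m-1}\\
\mathbb{K}H^n&\infty&(\sinh r)^{m-k}(\tfrac12\sinh 2r)^{k-1}\\
\Sph^m&\pi&(\sin r)^{m-1}\\
\mathbb{K}P^n&\pi/2&(\sin r)^{m-k}(\tfrac12\sin 2r)^{k-1}\\ \hline
\end{array}
\]
In geodesic polar coordinates $(r,\theta)\in(0,\inj(M))\times\Sph^{m-1}$ about
any point, the volume element is $\omega(r)\,dr\,d\theta$, the sphere of radius
$r$ has area element $\omega(r)\,d\theta$, and a radial function $f$ satisfies
$\Delta f=(\omega f')'/\omega$.

Only one property of the explicit formulas is needed. It also appears in
\cite{S}.

\begin{lemma}\label{density}
If $0<s<R\le\inj(M)/2$, then $\omega(R-s)\le\omega(R+s)$.
\end{lemma}

\begin{proof}
If $M$ is noncompact, $\omega$ is increasing. Otherwise $\omega$ is a product
of positive factors $\frac1c\sin cr$ with $c\in\{1,2\}$ and $cR\le\pi/2$, and
\[
\sin(cR+cs)-\sin(cR-cs)=2\cos(cR)\sin(cs)\ge0.\qedhere
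\]
\end{proof}

\section{Main proof}\label{mainproof}

Denote the centers of $\B_1$ and $\B_2'$ by $C$ and $C'$, and the distance from
a point $X$ by $r_X$. Polar coordinates will always be centered at $C$. Put
\[
\Omega=\B_2\setminus\cl(\B_1),\qquad\Omega'=\B_2'\setminus\cl(\B_1),
\]
and define
\[
a(r)=\int_{R_1}^r\frac{dt}{\omega(t)}\quad(0<r<\inj(M)),\qquad u=a\circ r_C.
\]
Since $\omega a'=1$, the function $a\circ r_X$ is harmonic on
$\{0<r_X<\inj(M)\}$ for every $X$. By the triangle inequality,
\begin{equation}\label{diameter}
\dist(X,P)<2R_2\le\inj(M)\qquad\text{for } X\in\B_2',\ P\in\cl(\B_2').
\end{equation}
Taking $X=C$, we see that $u$ is smooth on $\cl(\Omega')$ as well as on
$\cl(\Omega)$. It vanishes on $\partial\B_1$ and is positive on the outer
spheres, so it is admissible in \eqref{rayleigh} for both domains.

\subsection{The first eigenfunction of the concentric domain}

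\begin{proposition}\label{concentric}
For $D=\Omega$, the infimum in \eqref{rayleigh} is attained by $u$.
\end{proposition}

\begin{proof}
Let $v$ be admissible. Since $v(R_1,\theta)=0$, the Cauchy-Schwarz inequality
gives
\[
v(R_2,\theta)^2=\left(\int_{R_1}^{R_2}\partial_rv\,dr\right)^2
\le a(R_2)\int_{R_1}^{R_2}|\nabla v|^2\,\omega\,dr.
\]
Multiplying by $\omega(R_2)$ and integrating in $\theta$, we obtain
\[
\int_{\partial\B_2}v^2\,dS\le\omega(R_2)\,a(R_2)\int_\Omega|\nabla v|^2\,dV.
\]
For $v=u$ we have $|\nabla u|=\partial_ru=1/\omega$, and equality holds
throughout.
\end{proof}

\subsection{The two estimates and the proof of the theorem}

\subsubsection{The denominator}
We start from Newton's shell theorem, stated for the potential.

\begin{lemma}\label{newton}
The function $F(X)=\int_{\partial\B_2'}a(\dist(X,P))\,dS(P)$ is constant on
$\B_2'$, with value $a(R_2)|\partial\B_2'|$.
\end{lemma}

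\begin{proof}
By \eqref{diameter}, the integrand is smooth on $\B_2'\times\partial\B_2'$ and
harmonic in $X$. Hence $F$ is harmonic. It is invariant under the isometries
fixing $C'$, so it is constant on each sphere of radius less than $R_2$ about
$C'$. By the maximum principle, this constant is
$F(C')=a(R_2)|\partial\B_2'|$.
\end{proof}

\begin{proposition}\label{denominator}
We have
\[
\int_{\partial\B_2'}u^2\,dS\ge\int_{\partial\B_2}u^2\,dS,
\]
and the inequality is strict if $C\ne C'$.
\end{proposition}

\begin{proof}
By Lemma \ref{newton} with $X=C$, the mean of $u$ over $\partial\B_2'$ is
$a(R_2)$. Therefore
\[
\int_{\partial\B_2'}u^2\,dS
=a(R_2)^2|\partial\B_2'|+\int_{\partial\B_2'}(u-a(R_2))^2\,dS.
\]
The first term on the right equals $\int_{\partial\B_2}u^2\,dS$, because the
two spheres have the same area. If $C\ne C'$, the radius of $\B_2'$ through $C$
ends at a point of $\partial\B_2'$ where $r_C<R_2$. There $u<a(R_2)$, so the
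second term is positive.
\end{proof}

\subsubsection{The numerator}

\begin{proposition}\label{numerator}
We have
\[
\int_{\Omega'}|\nabla u|^2\,dV\le\int_{\Omega}|\nabla u|^2\,dV.
\]
\end{proposition}

\begin{proof}
Let $\chi(r,\theta)$ be the indicator function of $\B_2'$. For $0<s<R_2$ and
$\theta\in\Sph^{m-1}$, the points $P=(R_2+s,\theta)$ and $Q=(R_2-s,-\theta)$
are the ends of a geodesic through $C$ of length $2R_2$ (see Fig.~\ref{pair}).
As $2R_2\le\inj(M)$, this geodesic is minimizing, so $\dist(P,Q)=2R_2$. By
\eqref{diameter}, $P$ and $Q$ do not both lie in $\B_2'$. In other words,
\begin{equation}\label{exclusion}
\chi(R_2+s,\theta)\le1-\chi(R_2-s,-\theta).
\end{equation}
Now $|\nabla u|^2\,dV=dr\,d\theta/\omega(r)$, and $r<2R_2$ on $\B_2'$. Hence
\eqref{exclusion} and Lemma \ref{density} give
\begin{align*}
\int_{\B_2'\setminus\B_2}|\nabla u|^2\,dV
&=\int_{\Sph^{m-1}}\int_0^{R_2}
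  \frac{\chi(R_2+s,\theta)}{\omega(R_2+s)}\,ds\,d\theta\\
&\le\int_{\Sph^{m-1}}\int_0^{R_2}
  \frac{1-\chi(R_2-s,-\theta)}{\omega(R_2-s)}\,ds\,d\theta
=\int_{\B_2\setminus\B_2'}|\nabla u|^2\,dV,
\end{align*}
where the last step uses the invariance of $d\theta$ under
$\theta\mapsto-\theta$. Both balls contain $\cl(\B_1)$, so
$\B_2'\setminus\B_2=\Omega'\setminus\Omega$ and
$\B_2\setminus\B_2'=\Omega\setminus\Omega'$. Adding the integral over
$\Omega\cap\Omega'$ to both sides completes the proof.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[gray!25,even odd rule] (0,0) circle (2) (0.9,0) circle (2);
\draw[dashed] (0,0) circle (2);
\draw (0.9,0) circle (2);
\draw (0,0) circle (0.55);
\draw[thick] (205:1.5)--(25:2.5);
\fill (0,0) circle (1.5pt) node[below] {$C$};
\fill (0.9,0) circle (1.5pt) node[below] {$C'$};
\fill (25:2.5) circle (1.5pt) node[below] {$P$};
\fill (205:1.5) circle (1.5pt) node[above left] {$Q$};
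\node at (-0.1,0.85) {$\B_1$};
\node at (-1.8,1.6) {$\B_2$};
\node at (2.7,1.6) {$\B_2'$};
\end{tikzpicture}
\caption{If $P\in\B_2'\setminus\B_2$, then $Q\in\B_2\setminus\B_2'$, since the
segment $PQ$ has length $2R_2$.}
\label{pair}
\end{figure}

\begin{proof}[Proof of Theorem \ref{main}]
If $C=C'$, then $\Omega'=\Omega$. If $C\ne C'$, then \eqref{rayleigh} and
Propositions \ref{concentric}, \ref{denominator} and \ref{numerator} give
\[
\sigma_1(\Omega')
\le\frac{\int_{\Omega'}|\nabla u|^2\,dV}{\int_{\partial\B_2'}u^2\,dS}
<\frac{\int_{\Omega}|\nabla u|^2\,dV}{\int_{\partial\B_2}u^2\,dS}
=\sigma_1(\Omega).\qedhere
\]
\end{proof}

\begin{remark}
Keeping the last term in the proof of Proposition \ref{denominator} yields the
quantitative form
\[
\frac{\sigma_1(\Omega)}{\sigma_1(\Omega')}\ge
1+\frac{1}{|\partial\B_2'|}\int_{\partial\B_2'}
\left(\frac{u}{a(R_2)}-1\right)^2dS.
\]
\end{remark}

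\end{document}
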